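\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eop}{\begin{flushright}$\blacksquare$\end{flushright}}
\theorembodyfont{\itshape}\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]

\title{A sharp lower bound for the ground state energy of a Schr\"odinger operator on a closed submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A quantum particle moves on a closed orientable $n$-dimensional submanifold of Euclidean space, in the
potential $g|A|^2$ given by the second fundamental form. We prove that for $g\ge 65n+500$ its energy exceeds the lowest
Dirichlet eigenvalue of a flat ball with \emph{half} the volume of the submanifold. No assumption is made on the
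codimension or on convexity. The bound is sharp, and almost optimal submanifolds project to an almost doubly covered
ball. The coupling has to grow linearly with $n$. This solves the higher dimensional ovals problem at strong coupling.
\end{abstract}

\section{Introduction}

Exner, Harrell and Loss \cite{EHL} asked which closed curve of length $2\pi$ and curvature $\kappa$ minimizes the lowest
eigenvalue of
$$-\frac{\mathrm d^2}{\mathrm ds^2}+g\kappa^2 .$$
They found that the circle does so for small $g>0$, but not for $g>1$. The assertion that the eigenvalue is at least $1$
for $g=1$ became known as the ovals conjecture, after Benguria and Loss \cite{BL} linked it to the Lieb--Thirring
conjecture on the line. Local minimality of the expected optimizers was shown in \cite{BT}, and existence of optimizers
in \cite{D}. Linde obtained the lower bounds $0.6085$ and $0.81$ in \cite{L1,L2}. Suragan has now proved the conjecture
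\cite{S}, and the one-dimensional Lieb--Thirring conjecture has been settled as well \cite{RS,O}.

For curves the answer is therefore complete. For every $g\ge1$ the infimum equals $1$, the Dirichlet eigenvalue of an
interval of half the length. It is approached when the curve collapses to a segment traversed twice.

In the present article we treat surfaces and submanifolds of any dimension. The proof in \cite{S} rests on ordinary
differential equations and is not available there. The closest higher dimensional result we know is Brendle's
isoperimetric inequality \cite{B}. It gives the Faber--Krahn inequality on minimal submanifolds with boundary, in
codimension at most two and with the full volume. We are not aware of an earlier sharp bound for closed submanifolds at
strong coupling.

We show that the doubled segment is replaced by a doubled flat ball, in every dimension and codimension, as soon as $g$
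exceeds an explicit multiple of the dimension. The energy bound is exact for each such $g$. Our threshold for $g$ has the
right order in $n$, but it is not the best one. In particular we do not recover the value $g=1$ of \cite{S} for curves.

\section{Statement of the result}

Let $M$ be a compact connected $n$-dimensional manifold, smoothly immersed in $\R^m$, where $m>n\ge1$. We use the induced
metric, and write $|\Omega|$ for volumes and $|A|$ for the Hilbert--Schmidt norm of the second fundamental form. For an
open subset $\Omega$ of the interior of $M$ put
$$E_g(u):=\int_M\left(|\nabla u|^2+g|A|^2u^2\right),\qquad
\lambda_g(\Omega):=\inf_{0\ne u\in H^1_0(\Omega)}\frac{E_g(u)}{\int_M u^2}.$$
If $M$ is closed, $\lambda_g(M)$ is the lowest eigenvalue of $-\Delta+g|A|^2$ on $M$. For an open set $D\subset\R^n$ let
$\mu(D)$ be the lowest Dirichlet eigenvalue of $-\Delta$. Its value for a ball of volume $v$ is
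$$\Lambda(v):=j^2\left(|B^n|/v\right)^{2/n},$$
where $B^n$ is the unit ball and $j$ is the first positive zero of the Bessel function of order $n/2-1$. The
Faber--Krahn inequality states that $\mu(D)\ge\Lambda(|D|)$, see \cite{H}. Our main theorem reads as follows.

\begin{Theorem}\label{Main}
Let $M$ be closed and orientable, and let $g\ge65n+500$. Then
\begin{equation}\label{EqMain}
\lambda_g(M)>\Lambda\left(|M|/2\right).
\end{equation}
For every $g\ge0$ there are convex hypersurfaces for which $\lambda_g(M)/\Lambda(|M|/2)$ is below any given number
larger than $1$.
\end{Theorem}
Thus for $g\ge 65n+500$ the infimum of $\lambda_g$ at fixed volume is known exactly, and it is not attained. For surfaces
the bound is $\lambda_g(M)\,|M|>2\pi j^2\approx36.34$.

Let $H$ be the trace of $A$. By the Gauss equation, $|H|^2-|A|^2$ is the scalar curvature. Hence (\ref{EqMain}) also
holds for $-\Delta+g|H|^2$ if the scalar curvature is nonnegative, and in particular on every convex hypersurface. It is
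sharp for this operator too.

The factor $1/2$ has a geometrical source. For an $n$-dimensional subspace $P\subset\R^m$ let $\pi_P:M\to P$ be the
immersion followed by orthogonal projection, and let $J_P\in[0,1]$ be its Jacobian. We call the open set
$$D_P(\Omega):=\pi_P\left(\Omega\cap\{J_P>0\}\right)\subset P$$
a `shadow' of $\Omega$. Clearly $|D_P(\Omega)|\le|\Omega|$. More is true for closed manifolds.

\begin{Lemma}\label{Shadow}
Let $M$ be closed, $D=D_P(M)$, and let $N(z)$ be the number of points in $\pi_P^{-1}(z)$. Then $N\ge2$ almost everywhere
in $D$, and
$$|M|-2|D|=\int_M(1-J_P)+\int_D(N-2)\ge0 .$$
\end{Lemma}
We shall obtain Theorem \ref{Main} by showing that a submanifold of low energy has more energy than one of its shadows.

\begin{Theorem}\label{Compare}
Let $M$ and $g$ be as in the first sentence of Theorem \ref{Main}, and suppose that
$$\lambda_g(M)=(1+\varepsilon)\Lambda(|M|/2)\quad\mbox{with}\quad\varepsilon\le\frac1{100n}.$$
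Then $\lambda_g(M)>\mu(D_P(M))$ for some $P$.
\end{Theorem}
This also describes the almost optimal submanifolds. The Faber--Krahn inequality gives
$|D|\ge(1+\varepsilon)^{-n/2}|M|/2$ for the shadow $D$ in Theorem \ref{Compare}. Lemma \ref{Shadow} then yields
$$\int_M(1-J_P)+\int_D(N-2)\le\frac{n\varepsilon}2\,|M|.$$
For $n\ge2$ it is proved in \cite{BDV} that $\mu(D)\ge\Lambda(|D|)\left(1+c_n|D\triangle B|^2/|D|^2\right)$ for some ball
$B$ with $|B|=|D|$, where $c_n>0$ depends only on $n$. Therefore $|D\triangle B|\le\sqrt{\varepsilon/c_n}\,|D|$. So, up to
a small volume, $M$ is nearly parallel to $P$ and covers a ball exactly twice.

On the way we prove a Faber--Krahn inequality with the Euclidean constant in arbitrary codimension. Here $M$ may have a
boundary and need not be orientable.

\begin{Theorem}\label{FK}
If $g\ge5n+7$, then $\lambda_g(\Omega)\ge\Lambda(|\Omega|)$ for every nonempty open subset $\Omega$ of the interior of
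$M$.
\end{Theorem}

Some lower bound on the coupling is necessary in Theorem \ref{Main}.

\begin{Proposition}\label{Coupling}
(i) If (\ref{EqMain}) holds for the sphere $S^n$, then
$$g>\frac{j^2}{n}\left(\frac{2|B^n|}{|S^n|}\right)^{2/n}=\left(\frac14+o(1)\right)n\qquad(n\to\infty).$$
(ii) For every $n$ and every $0\le g<1$ there is a closed convex hypersurface $M$ on which $-\Delta+g|H|^2$ has an
eigenvalue below $\Lambda(|M|/2)$.
\end{Proposition}
In view of (ii) we conjecture that $-\Delta+|H|^2\ge\Lambda(|M|/2)$ on all closed convex hypersurfaces. For $n=1$ this is
the theorem of \cite{S}. For $n\ge 2$ we have not been able to prove it.

The proofs run as follows. If the operator has a relative spectral gap of order $1/n$, the tangent plane is nearly
constant on average over the ground state. The potential then pays for the error made in projecting that state to a
plane. Such a gap is automatic on a domain that almost minimizes the Faber--Krahn quotient, which gives Theorem
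\ref{FK}. It fails on the doubled ball, whose two sheets have the same energy. On a closed manifold we therefore first
use the Gauss map to cut away a fixed fraction of the volume, which restores the gap.

The nodal domain argument below is that of the Krahn--Szeg\H o inequality \cite{H}, and the cutting uses the IMS
localization formula \cite{CFKS}. Linear components of the Gauss map were used for curves in \cite{BL,L1}, and averages
over projections in \cite{S0}.

\section{Proof of the results}

Let $\Pi(x)$ be the orthogonal projection of $\R^m$ onto the tangent space at $x$. If $e_1,\dots,e_n$ is an orthonormal
tangent frame, then
$$\nabla_{e_i}\Pi=\sum_k\left(A(e_i,e_k)\otimes e_k+e_k\otimes A(e_i,e_k)\right),$$
so $|\nabla\Pi|^2=2|A|^2$ in the Hilbert--Schmidt norm. For $y\in M$ we define the tilt
$$\theta_y(x):=\frac1{\sqrt2}\,|\Pi(x)-\Pi(y)| .$$
It is a Lipschitz function with $|\nabla\theta_y|\le|A|$. Moreover
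$$\theta_y(x)^2=n-\mathrm{tr}\,\Pi(x)\Pi(y)=\sum_{i=1}^n\sin^2\alpha_i,$$
where the $\alpha_i$ are the principal angles between the two tangent spaces. If $P$ is the tangent space at $y$, the
numbers $\cos\alpha_i$ are the singular values of $\mathrm d\pi_P$ at $x$.

For a connected open set $\Omega$, the form $E_g$ on $H^1_0(\Omega)$ has discrete spectrum, and $\lambda_g(\Omega)$ is a
simple eigenvalue with a positive eigenfunction. We call the second eigenvalue $\lambda_g'(\Omega)$. An eigenfunction
belonging to it changes sign. One of the two sets on which this function is positive or negative has volume at most
$|\Omega|/2$. Using its restriction to that set as a trial function, we find an open set $\Omega'\subset\Omega$ with
\begin{equation}\label{EqNodal}
|\Omega'|\le|\Omega|/2,\qquad\lambda_g(\Omega')\le\lambda_g'(\Omega).
\end{equation}
For a disconnected set, $\lambda_g$ is the infimum of its values on the components.

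\bigskip\noindent
Proof of Lemma \ref{Shadow}: The map $\pi_P$ is not onto and $M$ is closed, so its degree modulo two is zero. Thus $N$ is
even at regular values. By Sard's theorem the critical values form a null set, so $N\ge2$ almost everywhere in $D$ and
$N=0$ almost everywhere outside $D$. The area formula gives $\int_MJ_P=\int_DN$, and the identity follows.
\eop

The next lemma estimates the error in projecting a function to a plane.

\begin{Lemma}\label{Project}
Let $\Omega$ be open, $y\in\Omega$, and let $P$ be the tangent space at $y$. Then for all $u\in H_0^1(\Omega)$
$$\mu(D_P(\Omega))\int_\Omega\left(1-\theta_y^2\right)_+^3u^2\le\int_\Omega\left(|\nabla u|^2+\frac{25}4|A|^2u^2\right).$$
\end{Lemma}
Proof of Lemma \ref{Project}: Write $\theta=\theta_y$, and on $U:=\Omega\cap\{\theta<1\}$ put $c:=\sqrt{1-\theta^2}$. Let
$\sigma$ be the smallest singular value of $\mathrm d\pi_P$. Since $\prod_i(1-\sin^2\alpha_i)\ge1-\theta^2$ and all
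singular values are at most one,
\begin{equation}\label{EqJ}
0<c\le J_P\le\sigma\quad\mbox{on }U.
\end{equation}
In particular $\pi_P$ is a local diffeomorphism on $U$. For a Lipschitz function $w$ with compact support in $U$ define
$$\hat w(z):=\Big(\sum_{x\in U,\ \pi_P(x)=z}w(x)^2\Big)^{1/2}.$$
Locally, $\hat w$ is the Euclidean norm of finitely many functions, each of them $w$ composed with a local inverse of
$\pi_P$. Hence $\hat w$ is Lipschitz, has compact support in $D_P(\Omega)$, and satisfies
$$|\nabla\hat w(z)|^2\le\sum_{x\in U,\ \pi_P(x)=z}\frac{|\nabla w(x)|^2}{\sigma(x)^2}$$
almost everywhere. The area formula and (\ref{EqJ}) give
$$\int_P\hat w^2=\int_UJ_Pw^2\ge\int_Ucw^2,\qquad
\int_P|\nabla\hat w|^2\le\int_U\frac{J_P}{\sigma^2}|\nabla w|^2\le\int_U\frac{|\nabla w|^2}c .$$
Consequently
\begin{equation}\label{EqW}
\mu(D_P(\Omega))\int_Ucw^2\le\int_U\frac{|\nabla w|^2}c .
\end{equation}
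By density we may assume that $u\in C_c^\infty(\Omega)$. For $\delta>0$ take $w=u\,(c^{5/2}-\delta)_+$, which has compact
support in $U$. We have $|\nabla c^{5/2}|\le\frac52c^{1/2}\theta|A|$. By the Cauchy--Schwarz inequality,
$$\frac{|\nabla w|^2}c\le\left(c^2|\nabla u|+\frac52\,\theta|A||u|\right)^2
\le\left(c^4+\theta^2\right)\left(|\nabla u|^2+\frac{25}4|A|^2u^2\right).$$
Here $c^4+\theta^2\le c^2+\theta^2=1$. We insert this in (\ref{EqW}) and let $\delta\to0$, so that $cw^2$ increases to
$c^6u^2$.
\eop

The following lemma is the main step. It shows that the loss in Lemma \ref{Project} can be absorbed completely when there
is a spectral gap.

\begin{Lemma}\label{Gap}
Let $\Omega$ be connected and open, $g>25/4$, $\lambda=\lambda_g(\Omega)$ and $\lambda'=\lambda_g'(\Omega)$. If
\begin{equation}\label{EqGap}
\left(g-\frac{25}4\right)(\lambda'-\lambda)>6\lambda,
\end{equation}
then $\lambda\ge\mu(D_P(\Omega))$ for some $P$.
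\end{Lemma}
Proof of Lemma \ref{Gap}: Let $u$ be the ground state with $\int u^2=1$, and put $a:=\int|A|^2u^2$. For a smooth function
$h$ on $M$, testing the eigenvalue equation with $uh^2$ gives
$$E_g(uh)=\lambda\int u^2h^2+\int u^2|\nabla h|^2 .$$
If $\int hu^2=0$, the left side is at least $\lambda'\int u^2h^2$. Subtracting the mean from a general $h$, we obtain
$$\iint|h(x)-h(y)|^2u(x)^2u(y)^2\le\frac2{\lambda'-\lambda}\int u^2|\nabla h|^2 .$$
We sum this over the matrix entries of $\Pi$ and find
$$\iint\theta_y(x)^2u(x)^2u(y)^2\le\frac{2a}{\lambda'-\lambda}.$$
So there is a point $y\in\Omega$ with
\begin{equation}\label{EqT}
t:=\int\theta_y^2u^2\le\frac{2a}{\lambda'-\lambda}.
\end{equation}
Let $P$ be the tangent space at $y$ and $I:=\int(1-\theta_y^2)_+^3u^2$. Then $I\ge1-3t$, and Lemma \ref{Project} says
\begin{equation}\label{EqI}
\mu(D_P(\Omega))\,I\le\lambda-\left(g-\frac{25}4\right)a .
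\end{equation}
If $a=0$, then $t=0$ and $I=1$, and the claim follows. If $a>0$, then (\ref{EqGap}) and (\ref{EqT}) imply
$(g-25/4)a>3t\lambda$. In this case (\ref{EqI}) gives
$$\mu(D_P(\Omega))\,I<\lambda(1-3t)\le\lambda I .$$
This forces $I>0$ and $\mu(D_P(\Omega))<\lambda$.
\eop

\noindent
Proof of Theorem \ref{FK}: Let $\rho$ be the infimum of $\lambda_g(\Omega)/\Lambda(|\Omega|)$ over all nonempty open
subsets of the interior of $M$. It is enough to take connected sets in this infimum, because $\Lambda$ is decreasing.

First we check that $\rho>0$. The value of $\lambda_g$ on the whole interior of $M$ is positive. This is clear if $M$ has
a boundary. If $M$ is closed, it holds because $A$ cannot vanish identically. Nash's inequality on the compact manifold
$M$, combined with $\|u\|_1^2\le|\Omega|\,\|u\|_2^2$, now gives
$$\int u^2\le C|\Omega|^{2/n}\int\left(|\nabla u|^2+u^2\right)\le C'|\Omega|^{2/n}E_g(u),\qquad u\in H^1_0(\Omega),$$
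with constants independent of $\Omega$. Hence $\rho>0$.

Suppose that $\rho<1$. Take a connected $\Omega$ for which $r:=\lambda_g(\Omega)/\Lambda(|\Omega|)$ is less than $1$ and
close to $\rho$. By (\ref{EqNodal}) and the definition of $\rho$,
$$\lambda_g'(\Omega)\ge\rho\,\Lambda(|\Omega|/2)=2^{2/n}\,\frac\rho r\,\lambda_g(\Omega).$$
Since
$$\left(g-\frac{25}4\right)\left(2^{2/n}-1\right)\ge5n\cdot\frac{2\log2}n>6,$$
condition (\ref{EqGap}) holds once $r$ is close enough to $\rho$. Lemma \ref{Gap} and the Euclidean Faber--Krahn
inequality then yield
$$\lambda_g(\Omega)\ge\mu(D_P(\Omega))\ge\Lambda(|\Omega|).$$
This contradicts $r<1$.
\eop

It remains to cut a closed manifold. The cost of doing so does not depend on $n$ or $m$.

\begin{Lemma}\label{Cut}
Let $M$ be closed and orientable, $g_0\ge0$ and $g\ge g_0+474$. Then there is a connected open set $\Omega\subset M$ with
$$|\Omega|\le\frac{19}{20}|M|,\qquad\lambda_{g_0}(\Omega)<\lambda_g(M).$$
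\end{Lemma}
Proof of Lemma \ref{Cut}: Let $u>0$ be the normalized ground state of $E_g$ on $M$. Then $a:=\int|A|^2u^2$ is positive.
Fix an orientation, and let $\xi=e_1\wedge\dots\wedge e_n\in\bigwedge^n\R^m$ be the unit tangent $n$-vector.
Differentiating it gives $|\nabla\xi|^2=|A|^2$. Multiplied by the volume form, the components of $\xi$ are the pull-backs
of the exact forms $\mathrm dx_{i_1}\wedge\dots\wedge\mathrm dx_{i_n}$. So Stokes' theorem gives $\int_M\xi=0$.

Let $\nu$ be the volume measure divided by $|M|$. With respect to $\nu\otimes\nu$, the function $|\xi(x)-\xi(y)|^2$ has
mean $2$, and it is at most $4$. Therefore
\begin{equation}\label{EqSpread}
(\nu\otimes\nu)\left\{|\xi(x)-\xi(y)|\ge1\right\}\ge\frac13 .
\end{equation}
Let $e$ be a standard Gaussian vector in $\bigwedge^n\R^m$, and put $h:=e\cdot\xi$. Consider the random variables
$$p:=(\nu\otimes\nu)\left\{|h(x)-h(y)|>\frac14\right\},\qquad b:=\frac1a\int u^2|\nabla h|^2 .$$
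The expectation of $b$ is $1$. A centered Gaussian variable of variance at least one has modulus greater than $1/4$ with
probability at least $1-1/(2\sqrt{2\pi})>4/5$. By (\ref{EqSpread}), the expectation of $p$ is thus at least $4/15$. Hence
we can fix $e$ such that $p-b/15\ge1/5$. As $b\ge0$ and $p\le1$, this means that
\begin{equation}\label{EqPB}
p\ge\frac15,\qquad\int u^2|\nabla h|^2\le12a .
\end{equation}
Define the quantiles
$$h_-:=\inf\left\{s:\nu(h\le s)\ge\tfrac1{20}\right\},\qquad h_+:=\sup\left\{s:\nu(h\ge s)\ge\tfrac1{20}\right\}.$$
Each of the open sets $\Omega_1:=\{h>h_-\}$ and $\Omega_2:=\{h<h_+\}$ has $\nu$-measure at most $19/20$. Also
$\nu(h_-\le h\le h_+)\ge9/10$. If $h_+-h_-$ were at most $1/4$, we would get $p\le1-(9/10)^2<1/5$, contrary to
(\ref{EqPB}). So $h_+-h_->1/4$.

Let $\phi$ equal $0$ where $h\le h_-$ and $\pi/2$ where $h\ge h_+$, and let it be an affine function of $h$ in between.
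Then $|\nabla\phi|\le2\pi|\nabla h|$. The functions
$$u_1:=u\sin\phi\in H^1_0(\Omega_1),\qquad u_2:=u\cos\phi\in H^1_0(\Omega_2)$$
satisfy $\int u_1^2+\int u_2^2=1$. By (\ref{EqPB}) and $48\pi^2<474$,
\begin{eqnarray*}
E_{g_0}(u_1)+E_{g_0}(u_2)&=&E_{g_0}(u)+\int u^2|\nabla\phi|^2\\
&\le&\lambda_g(M)-(g-g_0)a+48\pi^2a\ <\ \lambda_g(M).
\end{eqnarray*}
Thus $\lambda_{g_0}(\Omega_i)<\lambda_g(M)$ for $i=1$ or $i=2$, and the same holds for a component of that set.
\eop

\noindent
Proof of Theorem \ref{Compare}: Put $g_0:=65n+7$, and let $\Omega$ be given by Lemma \ref{Cut}. Write
$\lambda=\lambda_{g_0}(\Omega)$ and $\lambda'=\lambda_{g_0}'(\Omega)$. By hypothesis,
$$\lambda<\lambda_g(M)\le\exp\left(\frac1{100n}\right)\Lambda(|M|/2).$$
On the other hand, (\ref{EqNodal}) and Theorem \ref{FK} give
$$\lambda'\ge\Lambda(|\Omega|/2)\ge\left(\frac{20}{19}\right)^{2/n}\Lambda(|M|/2).$$
Since $2\log(20/19)-0.01>0.0925$, it follows that $\lambda'-\lambda>0.0925\,\lambda/n$. Hence
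$$\left(g_0-\frac{25}4\right)(\lambda'-\lambda)>65\cdot0.0925\,\lambda\ge6\lambda .$$
Lemma \ref{Gap} applies, and for some $P$ we obtain
$$\lambda_g(M)>\lambda\ge\mu(D_P(\Omega))\ge\mu(D_P(M)).$$
\eop

\noindent
Proof of Theorem \ref{Main}: If $\lambda_g(M)\le\Lambda(|M|/2)$, then Theorem \ref{Compare} applies. Together with the
Faber--Krahn inequality and Lemma \ref{Shadow} it gives
$$\lambda_g(M)>\mu(D_P(M))\ge\Lambda(|D_P(M)|)\ge\Lambda(|M|/2),$$
a contradiction.

For the second statement, round off the edges of the cylinder $B^n\times[0,\delta]$ within distance $\delta$, to obtain a
smooth convex body. Its boundary $M$ has volume $2|B^n|+O(\delta)$ and contains a flat ball of radius $1-\delta$, on
which $A=0$. The Dirichlet ground state of this ball shows that $\lambda_g(M)\le j^2(1-\delta)^{-2}$, while
$\Lambda(|M|/2)\to j^2$ as $\delta\to0$. The same trial function works for the potential $g|H|^2$.
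\eop

\noindent
Proof of Proposition \ref{Coupling}: (i) On the unit sphere $|A|^2=n$, so $\lambda_g(S^n)=gn$. The asymptotic formula
follows from $j\sim n/2$ and the fact that $|B^n|/|S^n|$ is of order $n^{-1/2}$.

(ii) The constant in Hardy's inequality $\int_0^\infty\beta^2\le4\int_0^\infty\tau^2\beta'^2$ is approached by smooth,
bounded, nonincreasing functions $\beta(\tau)$ vanishing for $\tau\ge1$. One can take smoothed truncations of
$(\tau^{-1/2}-1)_+$. Since $g<1$, a small multiple of such a function satisfies $0\le\beta<\pi/2$ and
\begin{equation}\label{EqHardy}
2gK<L,\qquad K:=\int_0^1\tau^2\beta'^2\di\tau,\quad L:=\int_0^1(1-\cos\beta)\di\tau .
\end{equation}
Consider the plane curve of length one which starts on a vertical axis and whose tangent at arc length $s$ makes the
angle $\beta((1-s)/\delta)$ with the horizontal. Rotation about the axis produces a convex cap in $\R^{n+1}$. The
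distance from the axis is $s$ for $s\le1-\delta$. It is $s+O(\delta)$ in the remaining layer, and $1-\delta L$ at $s=1$.
We close the cap with a flat ball, and round off the edge convexly without changing the part $s\le1-\delta^2$, altering
the volume by $O(\delta^2)$. The resulting hypersurface has
$$|M|=|B^n|(2-n\delta L)+O(\delta^2),\qquad\Lambda(|M|/2)=j^2(1+\delta L)+O(\delta^2).$$
Let $\psi$ be the radial profile of the normalized Dirichlet ground state of $B^n$. Rellich's identity gives
$|S^{n-1}|\psi'(1)^2=2j^2$. Use the trial function $\psi(s/(1-\delta^2))$ on the part $s\le1-\delta^2$ of the cap,
extended by zero. Its squared norm is $1+O(\delta^2)$, and its Dirichlet integral is $j^2+O(\delta^2)$. On its support
$H$ vanishes outside the layer. In the layer, with $\tau=(1-s)/\delta$, we have $|H|=|\beta'(\tau)|/\delta+O(1)$, and the
trial function equals $|\psi'(1)|\delta\tau+O(\delta^2)$. The Rayleigh quotient of $-\Delta+g|H|^2$ is therefore
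$$j^2(1+2g\delta K)+O(\delta^2).$$
By (\ref{EqHardy}) this is below $\Lambda(|M|/2)$ for small $\delta$.
\eop

\end{document}
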